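# Coherent oscillation is the steady state of the Rybko–Shlosman–Vladimirov network

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rybko, Shlosman and Vladimirov found a closed mean-field queueing network whose infinite-volume limit oscillates forever at high load, provided it starts near a fluid cycle. They left open whether the *stationary distributions* of the finite networks violate the Poisson Hypothesis. We prove that they do. Above a load that does not depend on the number of servers, the stationary distribution concentrates near the cycle, with an error exponentially small in the number of customers. We find the sharp threshold for this behaviour in the symmetric family of rates. For the infinite network, we construct an exactly periodic solution and remove the exponential moment assumption from the original theorem.

## 1. Model and results

### 1.1 The network

There are five classes $0,1,2,3,4$, called $O,A,AB,B,BA$ in [1]. Class $k$ has exponential service times of rate $\mu_k$. The nonzero routing probabilities are
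$$p_{01}=p\in(0,1),\qquad p_{03}=q=1-p,\qquad p_{12}=p_{20}=p_{34}=p_{40}=1 .$$
There are $M$ servers of each of three types:

- type $O$ serves class 0;
- type $A$ serves classes 1 and 4, with preemptive priority to 4;
- type $B$ serves classes 3 and 2, with preemptive priority to 2.

A served customer joins a uniformly chosen server of the required type.

Let $n_i=(n_i^0,\dots,n_i^4)$ list the queues at the three servers with index $i$. Define the service indicators
$$\sigma_k(z)=1_{\{z_k>0\}}\ (k=0,2,4),\qquad \sigma_1(z)=1_{\{z_1>0,\,z_4=0\}},\qquad \sigma_3(z)=1_{\{z_3>0,\,z_2=0\}} .$$
A customer moves from queue $(k,i)$ to queue $(l,j)$ at rate $\mu_k\sigma_k(n_i)p_{kl}/M$.

There are $K$ customers, and $N=K/M$ is the *load*. The state with all customers at the first $O$-server is accessible from every state. Hence there is a unique stationary law $\pi=\pi_{M,K}$, and it is exchangeable in $i$.

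Put
$$\rho_0=1,\quad \rho_1=\frac{p\mu_0}{\mu_1},\quad \rho_2=\frac{p\mu_0}{\mu_2},\quad \rho_3=\frac{q\mu_0}{\mu_3},\quad \rho_4=\frac{q\mu_0}{\mu_4}.$$
We use three conditions:

- **(U)** $\rho_1+\rho_4<1$ and $\rho_2+\rho_3<1$. That is, $O$ is the nominal bottleneck.
- **(V)** $\rho_2+\rho_4>1$. This is the Rybko–Stolyar instability condition [2].
- **(C)** $\rho_2(1-\rho_4)>\rho_1(1-\rho_3)$ and $\rho_4(1-\rho_2)>\rho_3(1-\rho_1)$.

Conditions (U) and (V) give $\rho_1<\rho_2$ and $\rho_3<\rho_4$. In the symmetric case $\rho_1=\rho_3$, $\rho_2=\rho_4$, they also imply (C), since
$$\rho_2(1-\rho_2)-\rho_1(1-\rho_1)=(\rho_2-\rho_1)(1-\rho_1-\rho_2).$$
The network of [1] has $p=\frac12$ and $\mu=(3,10,2,10,2)$, and satisfies all three conditions.

**Scaling.** Let $X_i(t)=n_i(Nt)/N$. Write $\langle\cdot\rangle$ for the average over $i$ and $|\cdot|$ for the $\ell^1$ norm. Let $\Delta=\{z\in\mathbb R_+^5:|z|=1\}$, and put
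$$d(x,z)=\langle|x_i-z|\rangle,\qquad d(x,Z)=\inf_{z\in Z}d(x,z).$$
Thus $d(x,z)$ is the Kantorovich distance, used in [1], from the empirical measure to $\delta_z$.

Under (U), (V), (C), the fluid model has a periodic orbit $\gamma$, with period $P$ and range $\mathcal C\subset\Delta$ (Lemma 5). For the rates of [1], $P=2$, and $\gamma$ moves linearly through
$$e_1,\quad \tfrac89e_2+\tfrac19e_3,\quad e_3,\quad \tfrac89e_4+\tfrac19e_1,\quad e_1$$
at times $0,\frac19,1,\frac{10}9,2$.

We call $X$ **$\varepsilon$-coherent at time $s$** if, for some phase $\theta$,
$$d\big(X(s+t),\gamma(\theta+t)\big)\le\varepsilon\qquad\text{for all }0\le t\le1/\varepsilon .$$

**The infinite network.** This is the nonlinear Markov process $n(t)\in\mathbb Z_+^5$ of [1]. Class $k$ has departure rate $\mu_k\sigma_k(n(t))$ and arrival rate $\sum_lp_{lk}\mu_l\,\mathbb E\sigma_l(n(t))$.

Let $\mathfrak B$ be the Banach space of signed measures on $\mathbb Z_+^5$ with norm $\sum_n(1+|n|)|\nu(n)|$. Let $\mathcal P_N\subset\mathfrak B$ be the set of laws with $\mathbb E|n|=N$. The forward equation is an ODE in $\mathfrak B$, with a bounded linear part and a bounded bilinear part. It preserves $\mathcal P_N$ and defines a continuous semiflow there. We use the same scaling and terminology, with $\langle\cdot\rangle=\mathbb E$.

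The marginals of the three server types evolve autonomously, and $d$ depends only on them. So it makes no difference whether one takes their product, as in [1].

The Poisson Hypothesis predicts that, as $M\to\infty$, the empirical measure under $\pi$ converges to an equilibrium of this semiflow. In an equilibrium, by (U), the $A$- and $B$-queues have means bounded uniformly in $N$. The $O$-queue is then an M/M/1 queue with mean $N-O(1)$, so it is busy with probability $1-O(1/N)$.

### 1.2 Previous results

The main theorem of Rybko, Shlosman and Vladimirov [1] concerns the infinite network at large $N$. It says that a solution which starts near $\mathcal C$, with a suitably bounded exponential moment, stays near $\mathcal C$ forever. Consequently, finite networks started near $\mathcal C$ oscillate for a time that diverges with $M$.

This does not determine the behaviour of $\pi$. The authors write that an accumulation point of the stationary laws different from the Poisson state "would be the strongest counterexample to the Poisson Hypothesis", and they leave that problem open. I know of no later solution.

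The subsequent steady-state results are positive. The Poisson Hypothesis holds at low load [3] and for single-class symmetric networks [4]. The counterexample of [5] concerns a nonlinear process with special service-time distributions. For closed priority networks of fixed size, loss of throughput was exhibited by Harrison and Nguyen [6].

### 1.3 New results

All constants may depend on $p$ and $\mu$. None depends on $M$.

**Theorem 1 (the steady state is coherent).** *Assume (U), (V), (C). For every $\varepsilon>0$ there are $\delta,c,N_0>0$ such that the following holds for all $M\ge1$ and $N\ge N_0$. Start the network either from $\pi$, or from any state with $d(X(0),\mathcal C)\le\delta$. Then, with probability at least $1-e^{-cK}$, it is $\varepsilon$-coherent at all times $s\le e^{cK}$. In particular,*
$$\pi\big(d(X,\mathcal C)>\varepsilon\big)\le e^{-cNM}.$$

**Corollary 2 (a common random phase).** *Assume (U), (V), (C). Fix $j$, and let $N\to\infty$ with $M\ge j$ varying arbitrarily. The finite-dimensional distributions of the stationary process $(X_1,\dots,X_j)$ converge to those of*
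$$(\gamma(\Theta+\cdot),\dots,\gamma(\Theta+\cdot)),$$
*where $\Theta$ is uniform on $\mathbb R/P\mathbb Z$.*

In particular, at a fixed large load, stationary queues do not become independent as $M\to\infty$.

**Theorem 3 (threshold).** *Assume (U). The following hold as $N\to\infty$, uniformly in $M$.*

*(a) Under (V) and (C), the stationary probability that a given $O$-server is busy tends to $1/(\rho_2+\rho_4)<1$.*

*(b) If $\rho_2+\rho_4<1$, this probability tends to $1$. Moreover, for each $\varepsilon>0$ there is $c>0$ such that $\pi(\langle X_i^0\rangle<1-\varepsilon)\le e^{-cK}$ for large $N$.*

For symmetric rates satisfying (U), the threshold for macroscopic stationary oscillation is therefore exactly $\rho_2+\rho_4=1$. For the rates of [1], the limiting utilization of $O$ is $2/3$, whereas the Poisson Hypothesis predicts $1$.

**Theorem 4 (infinite volume at fixed load).** *Assume (U), (V), (C). There is $\delta_0>0$, and for each $\varepsilon>0$ there are $\delta,N_0>0$, such that the following hold for every $N>N_0$.*

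*(a) A solution in $\mathcal P_N$ starting within $\delta$ of $\mathcal C$ is $\varepsilon$-coherent at all times. A solution starting within $\delta_0$ of $\mathcal C$ is $\varepsilon$-coherent at all sufficiently large times. No further moment condition is needed.*

*(b) There is a nonconstant, exactly periodic solution in $\mathcal P_N$. It is $\varepsilon$-coherent at all times and has a scaled period within $\varepsilon$ of $P$.*

*(c) Let $M\to\infty$ and $K/M\to N$. The stationary laws of the empirical measure $\langle\delta_{n_i}\rangle$ are tight in $\mathfrak B$. Every accumulation point is carried by laws in $\mathcal P_N$ whose solutions are $\varepsilon$-coherent at all times.*

For small $\varepsilon$, an $\varepsilon$-coherent solution is not an equilibrium. So (c) solves the problem of [1]: **every accumulation point gives mass zero to the Poisson state.**

I do not prove that the periodic solution or the accumulation point is unique, and I do not treat the critical case $\rho_2+\rho_4=1$.

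**Method.** In the spirit of Freidlin and Wentzell [7], we show that leaving a neighbourhood of $\mathcal C$ takes time at least $e^{cK}$, while entering it from any state takes time $e^{o(K)}$. The difficulty is uniformity in $M$: servers need not be synchronized, and a few of them may hold most of the customers.

Throughout, $\bar\mu=\sum_k\mu_k$ and $L=1/\min_k\mu_k$. The letter $C$ denotes constants depending only on $p$ and $\mu$. Conditions (U), (V), (C) are assumed unless stated otherwise.

## 2. The fluid model

A *group* is one of the sets $\{0\},\{2\},\{4\},\{1,4\},\{2,3\}$. The five workloads $w_g(z)=\sum_{k\in g}z_k/\mu_k$ are linear coordinates on $\mathbb R^5$, and
$$\sum_{k\in g}\sigma_k(z)=1_{\{w_g(z)>0\}}.\tag{1}$$
Given cumulative service times $T_k(t)$, define the inflows and net inputs by
$$\Lambda_k=\sum_lp_{lk}\mu_lT_l,\qquad F_g(t)=w_g(\Lambda(t))-t.\tag{2}$$

As in [2, 8], a *fluid solution* consists of a path $z(t)\in\Delta$ and nondecreasing functions $T_k$ with $T_k(0)=0$, such that:

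- $z_k(t)=z_k(0)+\Lambda_k(t)-\mu_kT_k(t)$;
- for each group $g$, the function $t-\sum_{k\in g}T_k(t)$ is nondecreasing, and is constant on intervals where $w_g(z)>0$.

Fluid solutions are uniformly Lipschitz and are closed under locally uniform limits. They need not be unique.

**Lemma 5.** *There is a periodic fluid solution $\gamma$, injective modulo its period $P$, whose range $\mathcal C$ has the following properties.*

*(a) The only fluid path from $\gamma(\theta)$ is $\gamma(\theta+\cdot)$. Along it, $T_0(P)=P/(\rho_2+\rho_4)$, and each $F_g(P)$ is a negative number independent of $\theta$.*

*(b) For each $a>0$, all fluid solutions starting in*
$$Z_a=\{z\in\Delta:|z_2/\mu_2-z_4/\mu_4|\ge a\}$$
*lie on $\mathcal C$ after a time depending only on $a$.*

*(c) There are $r,S_*>0$ such that all fluid solutions starting within $r$ of $\mathcal C$ lie on $\mathcal C$ from time $S_*$ on.*

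*Proof.* **Phases.** Suppose that $z_4(0)=0$ and that $z_2>0$ on a maximal interval $(0,\tau)$. On this interval $T_2(t)=t$ and $T_3(t)=0$, so $z_4=0$. The output of $O$ is
$$H(t)=\min\{\mu_0t,\ z_0(0)+\mu_2t\}.$$
Since $p\mu_0<\mu_1$,
$$z_1(t)=\big(z_1(0)+pH(t)-\mu_1t\big)_+,\qquad z_3(t)=z_3(0)+qH(t).$$
So the solution is determined on $[0,\tau]$, and
$$z_2(0)/\mu_2\le\tau\le 1/(q\min\{\mu_0,\mu_2\}).$$
While $z_1>0$, the coordinate $z_2$ increases at rate $\mu_1-\mu_2>0$. Hence $z_1(\tau)=0$. The phase therefore ends at a *corner* $(1-y')e_0+y'e_3$, with $y'\ge qH(\tau)$. The symmetric statement holds with the two routes exchanged.

**Corners.** Start at $(1-y)e_0+ye_1$ with $y>0$. For small $t$ we have $T_1+T_4=t$. Nonnegativity of $z_3+z_4$ gives $T_4\le\rho_4t$. Nonnegativity of $z_4$ gives $T_3\ge(\rho_3/\rho_4)T_4$. Using also $T_2\le t-T_3$, we obtain
$$\frac{z_2(t)}{\mu_2}=\frac{\rho_2}{\rho_1}T_1-T_2
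\ge\Big(\frac{\rho_2}{\rho_1}-1\Big)t-\Big(\frac{\rho_2}{\rho_1}-\frac{\rho_3}{\rho_4}\Big)T_4
\ge\Big(\frac{\rho_2(1-\rho_4)}{\rho_1}-1+\rho_3\Big)t .$$
This is positive by (C), so a phase starts immediately. Conversely, the phase formulas do define a fluid solution from this corner.

At the end of the phase, $\mu_2\tau=y+pH(\tau)$ and $y'=qH(\tau)$. Set
$$r_A=\frac qp\,\frac{\rho_2}{1-\rho_2},\qquad r_B=\frac pq\,\frac{\rho_4}{1-\rho_4}.$$
The bound $H(\tau)\le\mu_0\tau$ gives $y'\le r_Ay$. Either this is an equality, or $z_0(\tau)=0$ and $y'=1$. Thus $y'=\min\{1,r_Ay\}$.

Two consecutive phases give the return map
$$y\mapsto\min\{y_*,\,r_Ar_By\},\qquad y_*=\min\{1,r_B\}.$$
Condition (V) says that $r_Ar_B>1$. So $y_*$ is a fixed point, and it is reached in boundedly many steps when $y$ is bounded away from zero.

Let $\gamma$ be the orbit through $(1-y_*)e_0+y_*e_1$. Its two phases have disjoint interiors. The coordinate $z_3$ increases strictly in one, and $z_1$ in the other. Hence $\gamma$ is injective modulo $P$.

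(a) Uniqueness was shown above. Flow balance over a period gives $T_k(P)=\rho_kT_0(P)$, and on the cycle $T_2(P)+T_4(P)=P$. So $T_0(P)=P/(\rho_2+\rho_4)<P$, and
$$F_g(P)=T_0(P)\sum_{k\in g}\rho_k-P<0.$$

(b) While both are positive, $z_2/\mu_2$ and $z_4/\mu_4$ decrease at unit speed. When the smaller vanishes, a phase of length at least $a$ begins. It ends at a corner whose parameter $y'$ is bounded below in terms of $a$. Now iterate the return map.

(c) Choose $a>0$ such that $\mathcal C$ meets $Z_{2a}$. By compactness and (a), all solutions starting close enough to $\mathcal C$ visit $Z_a$ by time $P$. Apply (b). ∎

## 3. Noise estimates uniform in the number of servers

An *ensemble* is a measurable family of right-continuous step paths $X_i(t)\in\mathbb R_+^5$, indexed by a probability space with average $\langle\cdot\rangle$, such that $\langle|X_i(t)|\rangle=1$ for all $t$. Each realization of a finite network is an ensemble. The nonlinear process is a single ensemble, indexed by its sample space.

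Put $T_i^k(t)=\int_0^t\sigma_k(X_i(s))\,ds$ and $T_k=\langle T_i^k\rangle$. Define $\Lambda$ and $F_g$ by (2), and define the *noise* $m_i$ by
$$X_i^k(t)=X_i^k(0)+\Lambda_k(t)-\mu_kT_i^k(t)+m_i^k(t).\tag{3}$$

Let $W_i^g=w_g(X_i)$ and $Y=F_g+w_g(m_i)$. By (1), $W_i^g(t)$ equals $W_i^g(0)+Y(t)$ plus the time that $W_i^g$ has spent at zero. Skorokhod's reflection formula gives
$$W_i^g(t)=\max\Big\{W_i^g(0)+Y(t),\ \sup_{0\le s\le t}\big(Y(t)-Y(s)\big)\Big\}.\tag{4}$$

We measure the noise with a discount for the past:
$$\xi_i^\kappa(t)=\sup_{0\le s\le t}\big\{|m_i(t)-m_i(s)|-\kappa(t-s)\big\}\ge0 .$$
An ensemble is **$\kappa$-quiet on $[0,S]$** if $\langle\xi_i^\kappa(t)\rangle\le\kappa$ for all $t\le S$. This property is preserved when $\kappa$ is increased, and when the ensemble is restarted at a later time. By the triangle inequality, it implies
$$\Big\langle\sup_{t\le S}|m_i(t)|\Big\rangle\le2\kappa(1+S).\tag{5}$$

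The next two lemmas hold for arbitrary rates.

**Lemma 6.** *For each $\kappa>0$ there are $c,N_0>0$ such that, for $N\ge N_0$, every $M$, every initial state, every $t$ and every $J\subset\{1,\dots,M\}$,*
$$\mathbb E\exp\Big\{cN\sum_{i\in J}\big(\xi_i^\kappa(t)-\kappa\big)\Big\}\le1.\tag{6}$$
*The same bound, with one term, holds for the nonlinear process conditionally on its initial value.*

*Consequently, for large $N$, the nonlinear process is $\kappa$-quiet on $[0,\infty)$. Also, there is $c_\kappa>0$ such that every finite network with large $N$ satisfies*
$$\mathbb P\big(\text{not $\kappa$-quiet on }[0,S]\big)\le(S+1)e^{-c_\kappa K}\qquad\text{for all }S.\tag{7}$$

*Proof.* Each $m_i^k$ is the difference of a compensated arrival process and a compensated departure process, both divided by $N$. This gives ten types of process. Fix one type, write it as $\tilde m_i$, and fix a sign. With $\kappa'=\kappa/10$, put
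$$\zeta_i=\sup_{s\le t}\{\pm(\tilde m_i(t)-\tilde m_i(s))-\kappa'(t-s)\}.$$
Then $\xi_i^\kappa(t)$ is at most the sum of the twenty quantities $\zeta_i$.

For a fixed type, the counting processes have intensities at most $\bar\mu N$, and those with different $i$ have no common jumps. For deterministic times $s_i\le t$ and $0<\theta\le1$, the exponential supermartingale therefore gives
$$\mathbb E\exp\Big\{\pm\theta N\sum_{i\in J}(\tilde m_i(t)-\tilde m_i(s_i))\Big\}\le\exp\Big\{\bar\mu\theta^2N\sum_{i\in J}(t-s_i)\Big\}.$$
Since $\tilde m_i(s)+\bar\mu s$ is nondecreasing, for every $h>0$ we have
$$\zeta_i\le(\bar\mu+\kappa')h+\max_{j\in\mathbb Z_+}\big\{\pm(\tilde m_i(t)-\tilde m_i((t-jh)_+))-\kappa'jh\big\}.$$
Take $\theta=\min\{1,\kappa'/(2\bar\mu)\}$, and sum over all choices $(j_i)_{i\in J}$. This gives
$$\mathbb E\,e^{\theta N\sum_{i\in J}\zeta_i}\le\Big(\frac{e^{\theta N(\bar\mu+\kappa')h}}{1-e^{-\theta N\kappa'h/2}}\Big)^{|J|}\le e^{\theta N|J|\kappa/20},$$
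if we choose $h$ small and then $N$ large. Hölder's inequality for the twenty terms proves (6), with $c=\theta/20$. The same proof applies to the nonlinear process, and its quietness follows from Jensen's inequality.

For (7), apply (6) with $\kappa/6$ in place of $\kappa$. At each integer time $j$, it gives $\langle\xi_i^{\kappa/6}(j)\rangle\le\kappa/3$ except with probability $e^{-c_\kappa K}$. For $t\in[j-1,j]$, the triangle inequality gives $\xi_i^\kappa(t)\le2\xi_i^{\kappa/6}(j)+\kappa/3$. A union bound finishes the proof. ∎

**Lemma 7.** *Let $Z\subset\Delta$ be compact, and let $S,\varepsilon>0$. There is $\delta>0$ with the following property. If an ensemble is $\delta$-quiet on $[0,S]$ and $d(X(0),Z)\le\delta$, then some fluid solution $(z,\tilde T)$ with $z(0)\in Z$ satisfies*
$$\sup_{t\le S}\big\{d(X(t),z(t))+|T(t)-\tilde T(t)|\big\}\le\varepsilon .$$

*Proof.* Suppose there is a sequence of counterexamples with $\delta\to0$. Along a subsequence, $d(X(0),z^0)\to0$ for some $z^0\in Z$, and the 1-Lipschitz functions $T_k$ converge uniformly to limits $\tilde T_k$. By (3) and (5), the means $\langle X_i(t)\rangle$ converge uniformly to the path in $\Delta$ given by
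$$z_k(t)=z_k^0+\tilde\Lambda_k(t)-\mu_k\tilde T_k(t).$$

Let $\tilde W_g$ be the right side of (4), with initial value $w_g(z^0)$ and $Y=\tilde F_g$. That expression is Lipschitz in its data for the supremum norm. Hence, by (5),
$$\Big\langle\sup_{t\le S}|W_i^g(t)-\tilde W_g(t)|\Big\rangle\to0 .$$
It follows that $w_g(z)=\tilde W_g$. Since the workloads are coordinates, $\sup_{t\le S}d(X(t),z(t))\to0$.

Finally, $t-\sum_{k\in g}\tilde T_k(t)=\tilde W_g(t)-w_g(z^0)-\tilde F_g(t)$ is the Skorokhod regulator. It is nondecreasing, and constant where $w_g(z)>0$. So $(z,\tilde T)$ is a fluid solution, which is a contradiction. ∎

## 4. Quiet ensembles cannot leave the cycle

**Lemma 8.** *After decreasing $r$ if necessary, there are $b,\beta>0$ with the following property. Let an ensemble be $\kappa$-quiet on $[0,t]$, with $\kappa\le r$. Suppose that either $g\ne\{0\}$, or $d(X(s),\mathcal C)\le r$ for all $s\le t$. Then there is $\hat w_g\in[0,b]$, independent of $i$, such that*
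$$|W_i^g(t)-\hat w_g|\le\big(W_i^g(0)+b-\beta t\big)_++C\big(\xi_i^\kappa(t)+\kappa\big).\tag{8}$$
*For $g\ne\{0\}$ and small $\kappa$, only (U) is needed.*

*Proof.* We first show that, for suitable $b$ and $\beta$,
$$F_g(t)-F_g(s)\le b-2\beta(t-s)\qquad(0\le s\le t).\tag{9}$$
The increment of $\Lambda_1$ on $[s,t]$ is at most $p\mu_0(t-s)$. Averaging (3) for class 1 shows that the increment of $\Lambda_2=\mu_1T_1$ is at most
$$1+\kappa+(p\mu_0+\kappa)(t-s).$$
The other route is symmetric. So (U) gives (9) for $g\ne\{0\}$, if $r$ is small.

For $g=\{0\}$, use Lemma 7 with $Z=\mathcal C$, together with Lemma 5(a). If $r$ is small, $F_g$ decreases by a fixed positive amount over every subinterval of $[0,t]$ of length $P$. Since $F_g$ is Lipschitz, (9) follows.

Put $\hat w_g=\sup_{s\le t}(F_g(t)-F_g(s))\in[0,b]$. Decrease $r$ so that $Lr\le\beta$. The increment of $w_g(m_i)$ on $[s,t]$ is at most $L\xi_i^\kappa(t)+L\kappa(t-s)$ in absolute value.

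If $t-s>b/\beta$, then $F_g(t)-F_g(s)<0$ and $Y(t)-Y(s)\le L\xi_i^\kappa(t)$. Therefore the supremum in (4) differs from $\hat w_g$ by at most $L(\xi_i^\kappa(t)+\kappa b/\beta)$. The other entry in (4) is at most $W_i^g(0)+b-\beta t+L\xi_i^\kappa(t)$. This proves (8). ∎

Write
$$R(t)=\max_g\big\langle(W_i^g(0)+b-\beta t)_+\big\rangle .$$

**Proposition 9.** *For every $\varepsilon>0$ there is $\delta>0$ such that every ensemble has the following properties.*

*(a) Suppose it is $\delta$-quiet on $[0,t+S_*]$, that $d(X(s),\mathcal C)\le r$ for $s\le t$, and that $R(t)\le\delta$. Then $d(X(t+S_*),\mathcal C)\le\varepsilon$.*

*(b) Let $S\in[0,\infty]$. Suppose it is $\delta$-quiet up to time $S+1/\delta$, and $d(X(0),\mathcal C)\le\delta$. Then it is $\varepsilon$-coherent at all times $s\le S$.*

*Proof.* (a) The mean $\bar z=\langle X_i(t)\rangle$ lies within $r$ of $\mathcal C$. Averaging (8) for all five groups gives $d(X(t),\bar z)\le C\delta$. Apply Lemma 7 from time $t$, with $Z$ the closed $r$-neighbourhood of $\mathcal C$ in $\Delta$. Then use Lemma 5(c).

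(b) Fix $\varepsilon'\le r$, and let $S_1=(b+L)/\beta$. Since $w_g\le L$ on $\Delta$, we have $R(t)\le L\delta$ for $t\ge S_1$.

For small $\delta$, Lemmas 7 and 5(a) give $d(X(s),\mathcal C)\le\varepsilon'$ on $[0,S_1+S_*]$. If this bound holds on $[0,t]$ with $t\ge S_1+S_*$, part (a) extends it to $[0,t+S_*]$, as long as the ensemble is quiet. By induction, it holds on the whole quiet interval.

If $\varepsilon'$ and $\delta$ are small enough, Lemmas 7 and 5(a), applied on each interval $[s,s+1/\varepsilon]$, now give $\varepsilon$-coherence. ∎

## 5. Reaching the cycle from any state

The $A$- and $B$-servers synchronize by Lemma 8. Away from the cycle, the $O$-servers need not do so. The next lemma shows that they nevertheless become synchronized within a subexponential time.

### 5.1 Synchronizing the $O$-servers

**Lemma 10.** *Let $\delta,\eta>0$, and let $\tau$ be the first time at which*
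$$\big\langle|X_i^0-\langle X_j^0\rangle|\big\rangle\le\delta .$$
*For $N\ge N_0(\delta,\eta)$, every $M$ and every initial state, $\mathbb E\tau\le e^{\eta K}$.*

*Proof.* We may assume $M\ge2$ and $N\ge1$. It suffices to prove the bound in unscaled time. Let $\mathcal L$ be the unscaled generator.

Write $y_i=n_i^0$, $\bar y=\langle y_i\rangle\le N$ and $u_i=y_i-\bar y$. Let $I$ be the fraction of empty $O$-servers. Each transition changes at most one $y_i$. All $O$-servers have the same arrival rate, which is at most $\bar\mu$. Hence
$$\mathcal Lu_i=\mu_0\big(1_{\{y_i=0\}}-I\big).\tag{10}$$
A jump $\pm1$ at server $j$ changes $D=\sum_iu_i^2$ by $\pm2u_j+1-1/M$. Therefore
$$\mathcal LD\le-2\mu_0M\bar yI+CM.\tag{11}$$

**Step 1: a function that controls large $D$.** The drift in (10) vanishes when $I=0$, so we add a corrector. Let
$$\phi(u)=\sqrt{N^2+u^2},\qquad G=\langle\phi(u_i)\rangle\in[N,3N].$$
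The function $\phi$ is convex and 1-Lipschitz, and $\phi''\ge1/(12N)$ on $[-2N,2N]$.

Expand $\mathcal LG$ by Taylor's formula. By (10), the first-order terms contribute at least $-2\mu_0I$. All remainders are nonnegative. A fraction at least $\frac12-I$ of the indices satisfy $0<y_i\le2N$. For each of them, a departure from $i$ changes $u_i$ by at least $\frac12$, and so gives a remainder of at least $1/(96N)$ in $\phi(u_i)$. Thus
$$\mathcal LG\ge-2\mu_0I+\frac{\mu_0(\frac12-I)}{96N}\ge\mu_0\Big(\frac1{192N}-3I\Big).$$

Put $v_i=u_i-G/3$. If $v_i>0$, then $y_i>0$, and (10) gives
$$\mathcal Lv_i\le-\frac{\mu_0}{576N}.$$
A jump at server $i$ changes $v_i$ by at most $2$. A jump at any other server changes it by at most $2/M$. So the sum over transitions of the rate times the squared increment of $v_i$ is at most $C$.

Let $V=\sum_i(v_i)_+^3$. Since $\sum_i(v_i)_+\le K$, we have $0\le V\le K^3$. Now use
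$$(v+h)_+^3\le v_+^3+3v_+^2h+3(v_++|h|)h^2,\qquad |u_i|\le(v_i)_++N .$$
They give constants $c_1,C_1>0$, depending only on the rates, such that
$$\mathcal LV\le-\frac{\mu_0}{192N}\sum_i(v_i)_+^2+CK\le-c_1\frac DN+C_1K.\tag{12}$$

**Step 2: a function that controls the remaining range.** Set
$$\theta=\frac{c_1\eta}{2(C_1+1)},\qquad f=e^{-\theta D/N}.$$
Before time $\tau$ we have $\sum_i|u_i|>\delta K$. Since $\sum_iu_i=0$, for $N\ge2/\delta$ this gives $\sum_i(2u_i-1)_+\ge\delta K/2$. By Cauchy–Schwarz,
$$\sum_i(2u_i-1)_+^2\ge\delta^2N^2M/4 .$$
Every server contributing to this sum is busy.

Apply $e^x-1\ge x+x_+^2/2$ to each transition, and keep the quadratic term only for departures. With (11), we get, before time $\tau$,
$$\frac{\mathcal Lf}f\ge M\Big(\frac{\mu_0\theta^2\delta^2}8-\frac{C\theta}N\Big)\ge c_2:=\frac{\mu_0\theta^2\delta^2}{16}\tag{13}$$
for large $N$.

**Step 3: combining them.** Let
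$$U=V+A(1-f)\ge0,\qquad A=(C_1+1)Ke^{\eta K/2}/c_2 .$$
Consider a state visited before $\tau$. If $c_1D/N\ge(C_1+1)K$, then (12) and (13) give $\mathcal LU\le-K$. Otherwise $f\ge e^{-\eta K/2}$, and again
$$\mathcal LU\le C_1K-Ac_2f\le-K .$$
Dynkin's formula yields $\mathbb E\tau\le(K^3+A)/K$. Since $K\ge N$, this is at most $e^{\eta K}$ for large $N$. ∎

### 5.2 A small push that preserves synchronization

**Lemma 11.** *There is a constant $C_0$ with the following property. Let $0<a\le1/8$ and $N\ge1/a$. Let $x$ be any scaled state, with mean $z=\langle x_i\rangle$. With probability at least $\frac12e^{-C_0aK}$, the network reaches, within time $2LK$, a state $x'$ such that*
$$d\big(x',Z_{a/(2\bar\mu)}\big)\le17\,d(x,z).$$

*Proof.* Suppose $p_{kl}>0$, and let $J=\{i:\sigma_k(n_i)=1\}$ and $j=|J|$. A *round $k\to l$* is a sequence of $j$ consecutive jumps in which each index in $J$ sends one class-$k$ customer and receives one class-$l$ customer. Its effect on every $n_i$ is
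$$n_i\mapsto n_i+\sigma_k(n_i)(e_l-e_k).$$

Classes $k$ and $l$ use different server types, so arrivals during a round do not block its departures. Hence there are $(j!)^2$ jump sequences that realize the round. The total jump rate is at most $\bar\mu M$. Using $j!/M^j\ge e^{-M}$, the round has probability at least
$$(j!)^2\Big(\frac{\mu_kp_{kl}}{\bar\mu M^2}\Big)^j\ge e^{-CM}.$$

Let $Q=\lceil aN\rceil$ and $u=Q/N\in[a,2a]$. Define
$$\psi_{kl}^u(y)=y+\min\{u,y_k\}(e_l-e_k).$$
This map is nonexpansive in $\ell^1$. Performing $Q$ rounds $k\to l$ applies it to each $x_i$ at which class $k$ is not blocked. Classes $0,2,4$ are never blocked.

*Case 1: $\max\{z_2,z_4\}\ge u$.* By symmetry, suppose $z_2\ge u$. One of the points $z$ and $\psi_{20}^u(z)$ lies in $Z_{a/(2\bar\mu)}$. Accordingly, do nothing or perform $Q$ rounds $2\to0$. The distance to that point is then at most $d(x,z)$.

*Case 2: $z_2,z_4<u$.* Since $u\le1/4$, we may suppose by symmetry that $z_0+z_1\ge u$. Perform $2Q$ rounds $4\to0$, then $Q$ rounds $0\to1$, then $Q$ rounds $1\to2$. Put
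$$\Psi=\psi_{12}^u\circ\psi_{01}^u\circ\psi_{40}^{2u},\qquad z'=\Psi(z).$$
Then $z'_4=0$ and $z'_2\ge u$, so $z'\in Z_{a/(2\bar\mu)}$.

If $|x_i-z|\le u$, the first block of rounds empties class 4 at $i$. Then $x_i'=\Psi(x_i)$, and $|x_i'-z'|\le|x_i-z|$. For any other $i$, both $x_i$ and $z$ move by at most $8u$, so
$$|x_i'-z'|\le|x_i-z|+16u\le17|x_i-z| .$$

In both cases we use at most $4Q\le8aN$ rounds. Their joint probability is at least $e^{-C_0aK}$. They comprise at most $K$ jumps. Given the jump sequence, each holding time has mean at most $L$. Markov's inequality completes the proof. ∎

### 5.3 The entrance time

**Proposition 12.** *Let $\varepsilon,\eta>0$, and let $\tau_\varepsilon=\inf\{t:d(X(t),\mathcal C)\le\varepsilon\}$. For $N\ge N_0(\varepsilon,\eta)$, every $M$ and every initial state, $\mathbb E\tau_\varepsilon\le e^{\eta K}$.*

*Proof.* Choose $a\in(0,1/8]$ with $C_0a\le\eta/3$. By Lemmas 5(b), 6 and 7, there are $S,\delta>0$ such that, for large $N$,
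$$d\big(x,Z_{a/(2\bar\mu)}\big)\le\delta\quad\Longrightarrow\quad\mathbb P_x(\tau_\varepsilon\le S)\ge\tfrac12.\tag{14}$$

Every state satisfies $W_i^g\le LM$. So the first term on the right of (8) vanishes for
$$t\ge t_M:=(LM+b)/\beta .$$
Choose $\kappa$ small. At every time $t\ge t_M$ up to which the path is $\kappa$-quiet, Lemma 8 then gives
$$\sum_{k=1}^4\big\langle|X_i^k(t)-\langle X_j^k(t)\rangle|\big\rangle\le\delta/34 .$$

Let $\eta'=\min\{\eta/3,c_\kappa/2\}$. By Lemma 10, with probability at least $3/4$, the corresponding class-0 term is at most $\delta/34$ at some time in $[t_M,t_M+4e^{\eta'K}]$. By (7), for large $N$, the path is $\kappa$-quiet up to the end of this interval with probability at least $3/4$.

So with probability at least $1/2$, the network reaches by then a state with $d(x,\langle x_i\rangle)\le\delta/17$. Apply Lemma 11 and then (14), using the strong Markov property. For large $N$ and every initial state,
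$$\mathbb P\big(\tau_\varepsilon\le5e^{\eta K/3}\big)\ge\tfrac18e^{-\eta K/3}.$$
Repeating the attempt gives $\mathbb E\tau_\varepsilon\le40e^{2\eta K/3}\le e^{\eta K}$. ∎

## 6. The finite networks

**Proof of Theorem 1.** For initial states within $\delta$ of $\mathcal C$, the assertion follows from Proposition 9(b) and (7). Let $\delta$ and $c$ be the resulting constants.

Apply Proposition 12 with radius $\delta$ and $\eta=c/2$. From any state,
$$\mathbb P(\tau_\delta>e^{cK})\le e^{-cK/2}.$$
The strong Markov property at $\tau_\delta$ then gives
$$\mathbb P\big(d(X(e^{cK}),\mathcal C)>\varepsilon\big)\le e^{-cK/2}+e^{-cK}.$$
Starting from $\pi$, we get the same bound for $\pi(d(X,\mathcal C)>\varepsilon)$.

Since $\varepsilon$ was arbitrary, an exponential bound also holds for $\pi(d(X,\mathcal C)>\delta)$. Combine it with the assertion for initial states within $\delta$ of $\mathcal C$, and decrease $c$. ∎

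**Proof of Corollary 2.** Let $\Theta_N(t)$ be the least phase in $[0,P)$ that minimizes $d(X(t),\gamma(\cdot))$. The map $\gamma:\mathbb R/P\mathbb Z\to\mathcal C$ is a homeomorphism. So Theorem 1 gives, for each fixed $t$,
$$d\big(X(t),\gamma(\Theta_N(0)+t)\big)\to0,\qquad \Theta_N(t)-\Theta_N(0)-t\to0\pmod P$$
in probability. By stationarity, every limit law of $\Theta_N(0)$ is invariant under rotations, and hence is uniform.

The phase is a symmetric function of the indices, and $d\le2$. Exchangeability therefore gives, for each $i$,
$$\mathbb E\big|X_i(t)-\gamma(\Theta_N(0)+t)\big|=\mathbb E\,d\big(X(t),\gamma(\Theta_N(0)+t)\big)\to0 .\qquad∎$$

**Proof of Theorem 3.** (a) In stationarity, the busy probability equals $\mathbb ET_0(P)/P$. By Theorem 1 and Lemmas 6, 7 and 5(a), $T_0(P)\to P/(\rho_2+\rho_4)$ in probability. Since $0\le T_0(P)\le P$, the expectation converges too.

(b) Consider the fluid equations for classes 1–4 alone, with an arbitrary nondecreasing 1-Lipschitz input $T_0$. We use the max-type Lyapunov function of Botvich–Zamyatin [9] and Dai–Weiss [10].

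Choose $\alpha_2\in(\rho_2,1-\rho_3)$ and $\alpha_4\in(\rho_4,1-\rho_1)$ with $\alpha_2+\alpha_4\le1$. Put $\alpha_1=1-\alpha_4$, $\alpha_3=1-\alpha_2$, and
$$G_A=\frac{\alpha_1z_1}{p\mu_0}+\frac{\alpha_4(z_3+z_4)}{q\mu_0},\qquad G_B=\frac{\alpha_2(z_1+z_2)}{p\mu_0}+\frac{\alpha_3z_3}{q\mu_0}.$$
Where $z_1+z_4>0$, we have almost everywhere
$$G_A'=T_0'-\frac{\alpha_1}{\rho_1}T_1'-\frac{\alpha_4}{\rho_4}T_4'\le1-\min\Big\{\frac{\alpha_1}{\rho_1},\frac{\alpha_4}{\rho_4}\Big\}<0 .$$
Where $z_1=z_4=0$, we have $G_A\le G_B$. The symmetric statements hold for $G_B$. Also, $G_A'=G_B'$ almost everywhere on $\{G_A=G_B\}$.

So $\max\{G_A,G_B\}$ decreases at a rate bounded below whenever it is positive. Hence classes 1–4, started with total mass at most 1, are empty at a fixed time $S$.

Now run the stationary network until time $t_M+S$, with $t_M$ as in Section 5.3. If the path is $\kappa$-quiet, Lemma 8 shows that at time $t_M$ classes 1–4 are within average distance $C\kappa$ of their means. The proof of Lemma 7 applies with class 0 and the group $\{0\}$ omitted, because the other four workloads are coordinates for classes 1–4. For small $\kappa$, it shows that their total mass at time $t_M+S$ is at most $\varepsilon$. The exponential bound now follows from (7).

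Finally, the stationary expectation of (11) gives $\mathbb E[\bar yI]\le C$. Therefore
$$\mathbb EI\le2C/N+\pi(\bar y<N/2)\to0 .\qquad∎$$

## 7. The infinite network

**Proof of Theorem 4(a).** By Lemma 6, for any given $\kappa$ and large $N$, every solution is $\kappa$-quiet forever. The first assertion is therefore Proposition 9(b).

Let $\delta_0$ be the constant of Proposition 9(b) for the tolerance $r$. A solution starting within $\delta_0$ of $\mathcal C$ stays within $r$ of $\mathcal C$. By dominated convergence, $R(t)\to0$. So for large $N$, Proposition 9(a) eventually brings the solution within $\delta$ of $\mathcal C$. The first assertion then applies. ∎

**Proof of Theorem 4(c).** Run the stationary network up to time $t_M=O(M)$. By Theorem 1 and (7), with probability tending to 1 as $M\to\infty$, the path is $r$-quiet and stays within $r$ of $\mathcal C$. On this event, Lemma 8 gives
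$$|X_i(t_M)|\le C\big(1+\xi_i^r(t_M)\big)\qquad\text{for all }i.$$
By (6), the right side has a second moment bounded uniformly in $M$. So $\langle|n_i|^2\rangle$ is bounded in probability under $\pi$.

Sets of laws with bounded second moment are compact in $\mathfrak B$, which proves tightness. By Theorem 1, for large $N$, every accumulation point is carried by the closed set $\{\nu\in\mathcal P_N:d(\nu,\mathcal C)\le\delta\}$. Apply part (a). ∎

For part (b) we find a fixed point of a return map, an approach used for nonlinear diffusions by Scheutzow [11]. We need the following special case of Horn's theorem [12].

> Let $\mathcal S_0\subset\mathcal S_1\subset\mathcal S_2$ be nonempty convex subsets of a Banach space, with $\mathcal S_0,\mathcal S_2$ compact and $\mathcal S_1$ open in $\mathcal S_2$. Let $\Phi$ be a continuous map from $\mathcal S_2$ into the space. Suppose that $\Phi^j(\mathcal S_1)\subset\mathcal S_2$ for all $j\ge1$, and $\Phi^j(\mathcal S_1)\subset\mathcal S_0$ for all sufficiently large $j$. Then $\Phi$ has a fixed point in $\mathcal S_0$.

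**Proof of Theorem 4(b).** All constants below are chosen independently of $N$, and $N$ is then taken large.

**The return map.** Let $\ell(z)=z_3+q(z_0+z_4)$. For every solution,
$$\frac d{dt}\ell(\mathbb EX(t))=q\mu_2\,\mathbb E\sigma_2(X(t))-p\mu_3\,\mathbb E\sigma_3(X(t)).\tag{15}$$
Similarly, $\ell(\gamma(t))$ has derivative $q\mu_2$ wherever $\gamma_2(t)>0$.

Shift the phase so that $z^*=\gamma(0)$ has $z_2^*>0$. By Lemma 5(a), we can choose $h\in(0,\varepsilon)$ and $\beta'>0$ such that:

- $\gamma_2>0$ on $[-2h,2h]$;
- along $\gamma$, $F_g(t)\le-2\beta'$ for all $g$ and all $t\in[P-h,P+h]$.

Let $\varepsilon'>0$ be small. By Lemmas 6 and 7, there is $\varepsilon_1>0$ such that every solution with initial law $\nu$ satisfying $d(\nu,z^*)\le\varepsilon_1$ is $\varepsilon'$-close to $\gamma$ on $[0,P+h]$, together with its service times.

On $[P-h,P+h]$, class 2 is then empty with probability at most $\varepsilon'/\min_{[-h,h]}\gamma_2$. Since $\sigma_3\le1-\sigma_2$, the derivative (15) is positive there, if $\varepsilon'$ is small. So there is a unique time $t(\nu)\in(P-h,P+h)$ at which $\ell(\mathbb EX)=\ell(z^*)$. This time depends continuously on $\nu$, and $F_g(t(\nu))\le-\beta'$ for all $g$. Let $\Phi(\nu)$ be the law at time $t(\nu)$.

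For small $\varepsilon'$, a point $\gamma(\theta)$ nearest to $\Phi(\nu)$ has $|\theta|\le2h$. It satisfies
$$q\mu_2|\theta|=|\ell(\gamma(\theta))-\ell(z^*)|\le d(\Phi(\nu),\mathcal C).$$
Since $\gamma$ is Lipschitz, there is a constant $C_2$ such that
$$d(\Phi(\nu),z^*)\le C_2\,d(\Phi(\nu),\mathcal C).\tag{16}$$

**An invariant moment bound.** By (4), at $t=t(\nu)$,
$$W^g(t)\le\max\{W^g(0)-\beta',\,C\}+L\big(\xi^\kappa(t)+\kappa t\big).$$
Choose $\kappa$ so that $L\kappa(1+P+h)\le\beta'/2$. For large $N$, (6) and Jensen's inequality give $\mathbb E[e^{L\xi^\kappa(t)}\mid X(0)]\le e^{L\kappa}$. Hence
$$\mathbb Ee^{W^g(t)}\le e^{-\beta'/2}\,\mathbb Ee^{W^g(0)}+e^{C+\beta'/2}.$$
So, for a sufficiently large constant $B$, the map $\Phi$ preserves the condition $\max_g\mathbb Ee^{W^g}\le B$.

**The fixed point.** Let
$$\mathcal S_2=\Big\{\nu\in\mathcal P_N:\ d(\nu,z^*)\le\varepsilon_1,\ \ \max_g\mathbb E_\nu e^{W^g}\le B\Big\}.$$
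This set is convex and compact in $\mathfrak B$.

By part (a), choose $\delta_1\in(0,\varepsilon_1)$ such that solutions starting within $\delta_1$ of $z^*$ are $\varepsilon$-coherent at all times and stay within $\min\{r,\varepsilon_1/C_2\}$ of $\mathcal C$. Put
$$\mathcal S_1=\{\nu\in\mathcal S_2:d(\nu,z^*)<\delta_1\},\qquad \mathcal S_0=\{\nu\in\mathcal S_2:d(\nu,z^*)\le\delta_1/2\}.$$
Both sets are convex, $\mathcal S_1$ is open in $\mathcal S_2$, and $\mathcal S_0$ is compact. For large $B$ and $N$, unbiased random rounding of $Nz^*$ gives an element of $\mathcal S_0$.

By (16), the moment bound and induction, $\Phi^j(\mathcal S_1)\subset\mathcal S_2$ for all $j$.

Uniformly on $\mathcal S_1$, we have $R(t)\le Be^{b-\beta t}$. So for large $N$, Proposition 9(a) puts all solutions from $\mathcal S_1$ within $\delta_1/(2C_2)$ of $\mathcal C$ from a common time on. Each return takes time at least $P-h$. By (16), $\Phi^j(\mathcal S_1)\subset\mathcal S_0$ for all large $j$.

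Horn's theorem gives $\nu\in\mathcal S_0$ with $\Phi(\nu)=\nu$. Its solution is periodic, with period $t(\nu)\in(P-\varepsilon,P+\varepsilon)$, and is $\varepsilon$-coherent at all times. It is nonconstant, because it follows $\gamma$ within $\varepsilon'$ for a full revolution. ∎
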